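\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\Fix}{\mathfrak F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\smb}{\operatorname{smb}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[ADO invariants and holonomy invariants]{The ADO invariants determine
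the holonomy invariants near reducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer and Patureau-Mirand used the semi-cyclic modules of quantum $\slt$ to
construct invariants of links with a reducible $\SL_2(\C)$ representation.
They conjectured that these coincide with the invariants of Akutsu, Deguchi
and Ohtsuki (ADO). The conjecture has since been proved, and the construction
has been extended to irreducible representations, where the equality fails.
We show that the ADO invariants of all orders nevertheless determine the
extended invariant at irreducible representations near a reducible one. When
a certain twisted cohomology group has dimension one we give a closed formula,
whose constant term is the conjectured equality. In higher dimension the
result holds under a genericity assumption on the character scheme. The main
tool is a factorization of the $R$-matrix of Verma modules near a root of unity.
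\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
A $G$-link is a link together with a representation of its group in $G$.
Kashaev and Reshetikhin \cite{KR} explained how the non-restricted quantum
groups at roots of unity should give invariants of $G$-links. In \cite{GP},
Geer and Patureau-Mirand carried this out for the Borel subgroup of
$\SL_2(\C)$, using the semi-cyclic $U_\xi\slt$-modules and a modified Markov
trace. Their computations led them to conjecture that the resulting invariant
only sees the diagonal part of the representation, and equals the nilpotent
invariant of Akutsu, Deguchi and Ohtsuki \cite{ADO,GPT}.

Blanchet, Geer, Patureau-Mirand and Reshetikhin proved the conjecture in
\cite{BGPR}. They also used cyclic modules to extend the invariant, up to a
root of unity, to irreducible representations. We call this extension the
\emph{holonomy invariant}. A version without phase ambiguity was obtained by
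McPhail-Snyder and Reshetikhin \cite{MSR,MS}, and it too reduces to the ADO
invariant at reducible representations. At an irreducible representation the
equality is lost, and these works give no way to compute the holonomy
invariant there from nilpotent invariants.

In this paper we show that the equality conjectured in \cite{GP} is the first
term of an identity which also holds at irreducible representations. Let
$\rho$ be a non-abelian representation in the Borel subgroup. If its diagonal
part is a simple zero of the Alexander polynomial of a knot, then $\rho$ is a
limit of irreducible representations \cite{HPS}. We prove that the holonomy
invariants of these representations, at every root of unity, are given by an
explicit formula in terms of the ADO invariants of the knot. The formula is
valid for links, and at zeros of any multiplicity provided the twisted
cohomology has dimension one (Theorem~\ref{T:one}). For cohomology of any
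dimension, we prove that the ADO invariants determine the holonomy invariant
near $\rho$ as long as the nearby characters are non-degenerate and are
distinguished by their boundary holonomy (Theorem~\ref{T:any}). The holonomy
invariant is an algebraic function, so it is then determined along the
corresponding components of the character variety. We do not remove the
assumption of Theorem~\ref{T:any}, and we prove nothing about components that
contain no reducible character.

The proofs rest on Theorem~\ref{T:fact}: near a root of unity, the braiding of
Verma modules is the product of the braiding near $q=1$ and a deformation of
the holonomy braiding. Splitting the $R$-matrix into a singular and a regular
factor is an idea of Reshetikhin \cite{Re}, and a semi-cyclic version appears
in \cite{GP}. We then expand traces over Verma modules around the Burau
representation, following Rozansky \cite{Ro}. For knots, the expansions at
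other roots of unity were constructed by Garoufalidis and Wheeler \cite{GW},
and their relation to the ADO invariants was studied by Willetts \cite{Wi}.
The congruence argument of Section~\ref{SS:ADO} is modelled on
\cite{Ha,Wi,GW}. Section~\ref{SS:one} uses the classical relation between
Borel transforms and Gelfand--Leray forms \cite{AGV}, and
Proposition~\ref{P:inj} is an analogue of the connectedness of the Dynkin
diagram of a singularity \cite{Ga}.

The results are stated in Section~\ref{S:outline}. Section~\ref{S:braids}
describes representations by colored braids. In Section~\ref{S:braiding} we
factor the $R$-matrix, and in Section~\ref{S:traces} we study its traces.
Section~\ref{S:proofs} contains the proofs of the two theorems, and
Section~\ref{S:example} treats the trefoil at a fourth root of unity.

\section{Outline of how to recover the invariant}\label{S:outline}

Let $L=L_1\cup\dots\cup L_d$ be an oriented link, presented as the closure of
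a braid $\beta\in B_n$ whose first strand lies on $L_1$. We assume that the
multivariable Alexander polynomial $\Delta_L$ is not zero, which is always the
case for a knot. We fix a non-abelian representation $\rho$ of
$\pi_1(S^3\setminus L)$ in the upper triangular matrices of $\SL_2(\C)$, with
diagonal $(e^{\mu_j^0},e^{-\mu_j^0})$ on the meridians of $L_j$. As in
\cite{GP}, we require $e^{\mu^0_j}\ne\pm1$. Then $\rho$ defines a non-zero
class in
$$H=H^1(S^3\setminus L;\C),$$
where the meridians of $L_j$ act on $\C$ by $e^{2\mu_j^0}$. Put
$R=\C[[\mu_1-\mu^0_1,\dots,\mu_d-\mu_d^0]]$ and $\kappa_j=e^{\mu_j}$, and let
$\K$ be the fraction field of $R$.

Let $\X$ be the formal neighborhood of the character of $\rho$ in the
character scheme of $L$. The meridian eigenvalues $\kappa_j$ make its ring of
functions $\OO$ an $R$-algebra. This ring contains the eigenvalues $\ell_j$ of
the longitudes, normalized to be $1$ on abelian characters
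(Section~\ref{S:braids}). For each root of unity $\zeta$ it also contains the
holonomy invariant $Z_\zeta$ of $U_\xi\slt$, where $\zeta=\xi^{-2}$
(Section~\ref{SS:Z}). The restriction of $Z_\zeta$ to the reducible characters
is the ADO polynomial $A_\zeta$ of $L$, which is the semi-cyclic invariant up
to the usual normalizing factors.

In Section~\ref{S:traces} a regularized trace of $\beta$ over Verma modules
gives series
$$F_\zeta=\sum_{j\ge0}f_{\zeta,j}h^j\in\K[[h]],\qquad f_{\zeta,0}=A_\zeta/\nabla,$$
where $A_1=1$ and $\nabla$ is a normalization of the Alexander polynomial.

\begin{prop}\label{P:ADO}
The family of all ADO polynomials of $L$ determines the family $(F_\zeta)$ up
to one non-zero constant factor.
\end{prop}

The constant plays no role below. Put
$$U_\zeta(t)=\sum_{j\geq0}f_{\zeta,j}\frac{t^{j+1}}{(j+1)!},$$
let $t=W(u)$ be the series inverse to $u=U_1(t)$, and let
$Y_\zeta(u)=U_\zeta(W(u))$.

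\begin{theo}\label{T:one}
Assume $\dim H=1$. Then $W$ and $Y_\zeta$ belong to $R[[u]]$. There is an
isomorphism of $R$-algebras $\OO\cong R[[u]]/(u\,\partial_uW)$ under which the
abelian characters form the locus $u=0$,
$2\log\ell_j=\partial W/\partial\mu_j$, and for every root of unity $\zeta$
\begin{equation}\label{E:main}
Z_\zeta=\frac{\partial Y_\zeta}{\partial u}
=A_\zeta+\nabla^2(f_{\zeta,1}-A_\zeta f_{1,1})\,u+O(u^2).
\end{equation}
\end{theo}

The assertions about $W$ only involve $\zeta=1$. They serve to say at which
representation the two sides of \eqref{E:main} are compared. At $u=0$,
Equation~\eqref{E:main} is the equality conjectured in \cite{GP}. The
irreducible characters lie on $\partial_uW=0$. The hypothesis holds at every
simple zero of $\Delta_L$, and for every $\rho$ when $L$ is a two-bridge knot.

When $\dim H\geq 2$ the scheme $\X$ is not a hypersurface, and the answer
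takes a different form. A \emph{sheet} of $\X$ is a homomorphism of
$R$-algebras from $\OO$ to the algebraic closure $\overline\K$. We say that
$\X$ is \emph{separated by the boundary} if $\OO$ is a finite $R$-module,
$\OO\otimes_R\K$ is reduced, and distinct sheets give distinct values of
$\ell=(\ell_1,\dots,\ell_d)$. Let $\mathcal D$ be the ring of polynomials in
$h\partial_{\mu_1},\dots,h\partial_{\mu_d}$ with coefficients in $R[[h]]$. For
$P\in\mathcal D$, let $\bar P\in R[v_1,\dots,v_d]$ be obtained by replacing
$h\partial_{\mu_j}$ by $v_j$ and then $h$ by $0$.

\begin{theo}\label{T:any}
Let $\dim H$ be arbitrary and assume that $\X$ is separated by the boundary.
\begin{enumerate}
\item The values of $-2\log\ell$ on the sheets are the common zeros in
$\overline\K^{\,d}$ of the polynomials $\bar P$ such that $PF_1=0$.
\item For every root of unity $\zeta$ there are $P\in\mathcal D$ and
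$\delta\in R[[h]]$ with $\bar\delta\neq0$ and $\delta F_\zeta=PF_1$. For any
such pair, on every sheet,
$$Z_\zeta=\bar P(-2\log\ell)/\bar\delta .$$
\end{enumerate}
\end{theo}

\begin{cor}
Let $L$ and $\tilde L$ be links with non-zero Alexander polynomials and the
same ADO polynomials. At a simple zero of $\Delta_L$ with all
$\kappa_j\ne\pm1$, there is an isomorphism $\X\cong\tilde\X$ which preserves
the meridian and longitude eigenvalues and all the holonomy invariants. At any
other such zero where $\X$ and $\tilde\X$ are both separated by the boundary,
there is a bijection between their sheets with the same property.
\end{cor}

\begin{proof}
By Proposition~\ref{P:ADO}, $\tilde F_\zeta$ is a constant multiple of
$F_\zeta$, and so $\tilde\nabla$ is a constant multiple of $\nabla$. This only
rescales $u$ in Theorem~\ref{T:one} and changes nothing in
Theorem~\ref{T:any}.
\end{proof}

For knots the colored Jones polynomials determine the ADO polynomials
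\cite{Wi}, so the corollary applies to knots with the same colored Jones
polynomials.

\section{$G$-links and colored braids}\label{S:braids}

\subsection{Colors}
We use the factorization of $\SL_2(\C)$ from \cite{KR}, in coordinates adapted
to Verma modules. Let $\kappa$ be one of the $\kappa_j$. A \emph{color} of type
$\kappa$ is a point $y=(z,p)$ of the formal plane over $R$. We set
$$\eta=zp,\qquad k=\kappa e^{\eta},\qquad \vp=z,\qquad
\ve=z^{-1}(1-e^\eta)(\kappa-k^{-1}),$$
$$y_+=\begin{pmatrix}k&0\\-k\vp&1\end{pmatrix},\quad
y_-=\begin{pmatrix}1&\ve\\0&k\end{pmatrix},\quad
\psi(y)=y_+y_-^{-1}=\begin{pmatrix}k&-\ve\\-k\vp&k^{-1}+\ve\vp\end{pmatrix}.$$
Since $\kappa^2\neq1$, the function $\ve$ is $p$ times a unit. Moreover
$\ve\vp=\kappa+\kappa^{-1}-k-k^{-1}$. Hence $\psi$ identifies the formal plane
with the formal neighborhood of $\operatorname{diag}(\kappa,\kappa^{-1})$ among
the matrices of $\SL_2$ with trace $\kappa+\kappa^{-1}$. The colors of
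\cite{GP} are those with $z=0$.

As in \cite{KR,GP}, a positive crossing replaces colors $(x,y)$ by colors
$(y',x')$, of the types of $y$ and $x$, such that
\begin{equation}\label{E:cross}
y'_+x'_+=x_+y_+,\qquad y'_-x'_-=x_-y_-,\qquad y'_+x'_-=x_-y_+ .
\end{equation}
These equations determine $(y',x')$, because they imply
\begin{equation}\label{E:conj}
\psi(y')=x_-\psi(y)x_-^{-1},\qquad \psi(x')=(y'_+)^{-1}\psi(x)y'_+ .
\end{equation}
Given the first two equations of \eqref{E:cross}, the third amounts to
\begin{equation}\label{E:entries}
k_{y'}=(1-\ve_x\vp_y)k_y,\qquad k_{y'}\ve_{x'}=\ve_x,\qquad
k_{y'}\vp_{y'}=k_xk_y\vp_y .
\end{equation}

\subsection{Representations and longitudes}
Give type $\kappa_j$ to the strands of $L_j$. Let $\Fix$ be the formal scheme of
colorings $(y_1,\dots,y_n)$ that are fixed by $\beta$ and satisfy $y_1=0$. The
torus $\C^*$ acts on colors by $(z,p)\mapsto(tz,t^{-1}p)$, and the word
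\emph{invariant}, applied to a power series, always refers to this action.

Let $P_i=(y_1)_-\cdots(y_{i-1})_-$ and $g_i=P_i\psi(y_i)P_i^{-1}$. By
\eqref{E:cross} and \eqref{E:conj}, the generator $\sigma_i$ acts by
$(g_i,g_{i+1})\mapsto(g_{i+1},g_{i+1}^{-1}g_ig_{i+1})$. By Artin's presentation
of the link group, $\Fix$ is the scheme of deformations of the diagonal part of
$\rho$ in which the first meridian stays diagonal. The torus acts by
conjugation. The first meridian has distinct eigenvalues, so every deformation
is conjugate to one of this kind, uniquely up to the torus. Thus
$\OO=\OO(\Fix)^{\C^*}$.

A longitude of $L_j$ is the ordered product of the elements $g_{i+1}^{\pm1}$ met
at the crossings where $L_j$ is the strand $x$. Let $\ell_j$ be its eigenvalue
on the $\kappa_j$-eigenline of the meridian, divided by the value of this
eigenvalue at the abelian representation with the same $\mu$. This does not
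depend on the framing.

\begin{lem}\label{L:long}
On $\Fix$ we have $\log\ell_j=\sum\pm\log(\lambda/\kappa_y)$. The sum is over the
crossings where $L_j$ is the strand $x$, the sign is that of the crossing, and
$$\lambda=k_{y'}\,\frac{\kappa_xk_{x'}-1}{\kappa_xk_x-1}.$$
A negative crossing is read as the inverse of a positive one.
\end{lem}

\begin{proof}
The vector $v(y)=(\kappa k-1,-\kappa k\vp)^T$ is an eigenvector of $\psi(y)$ for
$\kappa$, and its first entry is a unit. Comparing first entries by means of
\eqref{E:conj} and \eqref{E:entries} gives $x_-v(y)=v(y')$ and
$y'_+v(x')=\lambda v(x)$. So $\sigma_i$ acts on the eigenvectors
$v_i=P_iv(y_i)$ of the $g_i$ by
$(v_i,v_{i+1})\mapsto(v_{i+1},\lambda g_{i+1}^{-1}v_i)$. Going once around
$L_j$, we see that the longitude has eigenvalue $\prod\lambda^{\pm1}$. For the
zero coloring $\lambda=\kappa_y$.
\end{proof}

\section{The holonomy braiding from Verma modules}\label{S:braiding}

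\subsection{Verma modules}
Let $\zeta$ be a root of unity of order $r\ge1$. Put
$$q=\zeta e^{h/r^2},\qquad a=e^{\mu/r+h/2r^2},$$
where $\mu$ is one of the $\mu_j$, and define $a^{1/2}$ by halving the exponent.
The Verma module $V_a$ has basis $z^l$, $l\geq0$, with
$$Kz^l=aq^lz^l,\qquad Fz^l=z^{l+1},\qquad
Ez^l=(1-q^l)(a-a^{-1}q^{1-l})z^{l-1}.$$
Our $q$ is the $q^{-2}$ of \cite{GP}, and $E$ has been rescaled. The coproduct is
$\Delta K=K_1K_2$, $\Delta E=E_2+E_1K_2$, $\Delta F=K_1^{-1}F_2+F_1$, where
indices refer to tensor factors. Let $X=E_1F_2$ and
$$\Theta=\sum_{j\ge0}\frac{X^j}{(q;q)_j}=\exp\sum_{j\ge1}\frac{X^j}{j(1-q^j)},
\qquad D(z^{l_1}\otimes z^{l_2})=a^{-l_2}b^{-l_1}q^{-l_1l_2}z^{l_1}\otimes z^{l_2}.$$
With $\tau$ the flip, the map
$$c=(ab)^{-1/2}\,\tau D\Theta:V_a\otimes V_b\to V_b\otimes V_a$$
is the usual braiding multiplied by a scalar. So it satisfies the braid
relations and commutes with the coproduct. The entries of $c^{\pm1}$ lie in
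$\Z[a^{\pm1/2},b^{\pm1/2},q^{\pm1}]$. From $\Theta(qX)=(1-X)\Theta(X)$,
$D^{-1}E_1D=K_2^{-1}E_1$ and $D^{-1}F_2D=K_1F_2$ we get
\begin{equation}\label{E:KR}
c^{-1}K_1c=(1-X)K_2,\qquad c^{-1}K_1E_2c=E_1,\qquad c^{-1}K_1F_1c=K_1K_2F_2 .
\end{equation}
We mark the operators and parameters of the case $\zeta=1$ with a prime. Thus
$q'=e^h$ and $a'=e^{\mu+h/2}$.

\subsection{Cyclic modules}
Let $\W$ be the algebra of power series over $R$ in $h$, $z_i$ and
$p_i=h\partial_{z_i}$, with one pair $(z_i,p_i)$ for each strand and the $z_i$
written on the left. It acts faithfully on $R[[z,h]]$. Reduction modulo $h\W$
is the \emph{symbol} map $\smb:\W\to R[[z,p]]$. If $N=z\partial_z$ then
$hN=zp\in\W$. So $K',E',F'$ belong to $\W$, and their symbols are $k,\ve,\vp$.

We identify $V_a$ with $\C^r\otimes V_{a'}$ by $z^{rm+i}=e_i\otimes z^m$, for
$0\le i<r$. Let $\A$ be the tensor product of $\W$ with one copy of $\End(\C^r)$
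for each strand. Then $K,E,F$ belong to $\A$. Indeed $q^{rm}=e^{hm/r}$ is a
series in $hm$, and the only entry of $E$ that lowers $m$ contains the factor
$1-e^{hm/r}$, which is $hm$ times a series in $hm$.

\begin{lem}\label{L:powers}
We have $F^r=F'$, $K^r\equiv K'\pmod h$ and $E^r=E'(1+hG)$, where $G\in\A$ is
diagonal and $\tr\smb G=(1-r)/2$.
\end{lem}

\begin{proof}
The first two statements are clear. Put $\eta=hm$. The operators $E'$ and $E^r$
send $e_i\otimes z^m$ to $e_i\otimes z^{m-1}$ multiplied respectively by
$a'(1-e^\eta)(1-e^{-2\mu-\eta})$ and
$$a^r\prod_{i-r<j\le i}\bigl(1-\zeta^je^{(\eta+hj/r)/r}\bigr)
\bigl(1-\zeta^{1-j}e^{-(2\mu+\eta+hj/r)/r}\bigr).$$
The ratio is a series in $\eta$ and $h$, equal to $1$ at $h=0$. We compute its
logarithmic derivative in $h$ at $h=0$, with $\eta$ fixed. The factors of index
$j$ contribute $j$ times a quantity which only depends on $j$ modulo $r$. For
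$0\le j_0<r$, the representative of the class of $j_0$ is $j_0$ for $r-j_0$
values of $i$, and is $j_0-r$ for the other $j_0$ values. So these contributions
cancel in the sum over $i$. There remains $a^r/a'=e^{h(1-r)/2r}$, which
contributes $(1-r)/2r$ for each $i$.
\end{proof}

The symbols of $K,E,F$ therefore define an $r$-dimensional $U_\xi\slt$-module
$A_y$ for each color $y$, on which $K^r,E^r,F^r$ act by $k,\ve,\vp$. The module
$A_0$ is nilpotent, and it is simple because $\kappa^2\ne1$. The modules with
$z=0$ are the semi-cyclic modules.

\subsection{Factorization of the $R$-matrix}
We let $c'$ act on $V_a\otimes V_b$ through the factors $V_{a'}\otimes V_{b'}$.

\begin{theo}\label{T:fact}
\begin{enumerate}
\item Conjugation by $(c')^{\pm1}$ preserves $\W$, and for $w\in \W$ the value
of $\smb((c')^{-1}wc')$ at $(x,y)$ is the value of $\smb w$ at $(y',x')$.
\item We have $c=c'C$, where $C$ is an invertible element of $\A$.
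\item The symbols $C(x,y):A_x\otimes A_y\to A_{y'}\otimes A_{x'}$ are module maps.
They satisfy the braid relations and the relations \eqref{E:KR}.
\item The determinant of $C(x,y)$ is a constant root of unity, and
$$C(0,0)=(ab)^{(r-1)/2}\,\tau D\sum_{j<r}\frac{X^j}{(\zeta;\zeta)_j}
\quad\text{on }A_0\otimes A_0 .$$
\end{enumerate}
\end{theo}

\begin{proof}
Write $\Theta=e^{P/h}$ and $\Theta'=e^{P'/h}$, where
$$P=\sum_{j\ge1}\frac{hX^j}{j(1-q^j)}\in\A,\qquad
P'=\sum_{j\ge1}\frac{h(X')^j}{j(1-e^{jh})}\in\W .$$
Give order $1$ to $z_i,p_i$ and order $2$ to $h$. Since $[\W,\W]\subset h\W$, the
derivation $\operatorname{ad}(P'/h)$ preserves $\A$. It does not decrease the
order, and it strictly raises the degree in the second tensor factor. Modulo
any given order this degree is bounded. Hence conjugation by $e^{tP'/h}$ is an
automorphism of $\W$ and of $\A$, polynomial in $t$ modulo any given order.
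Conjugation by $D'$ multiplies each $z_i$ and $p_i$ by a power of $K_1'$ or
$K'_2$. So $c'$ normalizes $\W$. The symbols of \eqref{E:KR} for $c'$ are the
equations \eqref{E:entries}, and the compatibility with the coproduct gives
the first two equations of \eqref{E:cross}. This proves (1).

Next we compare $P$ and $P'$. The terms of $P$ whose index is not a multiple of
$r$ are divisible by $h$ and have zero diagonal. For the others we use
$$\frac{h}{rj(1-q^{rj})}=-\frac1{j^2}+\frac h{2rj}+O(h^2),\qquad
\frac{h}{j(1-e^{jh})}=-\frac1{j^2}+\frac h{2j}+O(h^2),$$
and $X^{rj}=(X')^j(1+hjG_1+O(h^2))$, which follows from Lemma~\ref{L:powers}.
We find that $Q=(P-P')/h$ belongs to $\A$, and that
$$\tr\smb Q=\sum_{j\geq1}\frac{(\ve_x\vp_y)^j}{j}
\Bigl(-r\,\frac{1-r}2+r^2\Bigl(\frac1{2r}-\frac12\Bigr)\Bigr)=0 .$$
The operator $\Xi(t)=e^{-tP'/h}e^{tP/h}$ satisfies $\Xi(0)=1$ and
$d\Xi/dt=Q(t)\Xi$, where $Q(t)=e^{-tP'/h}Qe^{tP'/h}\in\A$. Every term of $Q(t)$
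raises the degree in the second factor, so the solution by iterated integrals
converges in $\A$ and is invertible. Since $\tr\smb Q(t)=0$, the symbol of
$\Xi(1)=(\Theta')^{-1}\Theta$ has determinant $1$.

The operator $(D')^{-1}D$ is diagonal. Its entry at $e_{i_1}\otimes e_{i_2}$ is
$$a^{-i_2}b^{-i_1}q^{-i_1i_2}
\exp\Bigl(\frac{r-1-2i_2}{2r}\,hN_1+\frac{r-1-2i_1}{2r}\,hN_2\Bigr)\in\W .$$
So its symbol has determinant $(ab)^{-r^2(r-1)/2}$ times a power of $\zeta$. If
$\tau_r$ is the flip of $\C^r\otimes\C^r$, then
$$C=\Bigl(\frac{a'b'}{ab}\Bigr)^{1/2}\tau_r\cdot
(\Theta')^{-1}\bigl((D')^{-1}D\bigr)\Theta'\cdot\Xi(1),$$
and the scalar in front is $(ab)^{(r-1)/2}$ modulo $h$. This proves (2) and the
statement on the determinant. At the origin $X^r=0$ and $\smb Q(t)$ is the
constant $\sum_{j<r}X^j/j(1-\zeta^j)$, which gives the formula for $C(0,0)$.

Finally, $c$ and $c'$ both satisfy the braid relations. So every braid acts on
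the Verma modules as $\beta=\beta'C_\beta$, where $C_\beta\in\A$ only depends on
the braid. By (1), the symbol of $C_\beta$ is the product of the maps
$C(\cdot,\cdot)^{\pm1}$ along the colored braid. This gives the braid relations.
The rest of (3) follows by taking symbols in
$c^{-1}uc=C^{-1}\bigl((c')^{-1}uc'\bigr)C$.
\end{proof}

\subsection{The invariant}\label{SS:Z}
For a coloring $y\in\Fix$, the symbol $C_\beta(y)$ is an endomorphism of
$A_{0}\otimes A_{y_2}\otimes\dots\otimes A_{y_n}$. Its partial quantum trace is
a scalar on $A_0$, and we define $Z_\zeta\in\OO$ to be this scalar:
$$Z_\zeta(y)=\bigl\langle e_0\bigr|\tr_{2,\dots,n}
\bigl(K_2^{1-r}\cdots K_n^{1-r}\,C_\beta(y)\bigr)\bigl|e_0\bigr\rangle .$$

Let us compare this with the literature. The relations \eqref{E:KR} and the
compatibility with the coproduct prescribe how $C(x,y)$ conjugates all the
generators: it implements the automorphism of Kashaev and Reshetikhin. As the
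modules are simple, this fixes $C(x,y)$ up to a scalar, and the determinant
fixes the scalar. In particular $C(x,y)$ and $Z_\zeta$ are Taylor series of
algebraic functions of $\kappa,\ve,\vp$. The braiding of \cite[Section 6]{BGPR}
is defined by the same intertwining property and the condition that the
determinant be $1$. So $Z_\zeta$ is the germ of the invariant of \cite{BGPR},
up to a root of unity and the modified dimension of the color of $L_1$.

By Theorem~\ref{T:fact}(4), $A_\zeta=Z_\zeta(0)$ is a Laurent polynomial in the
$a_j^{1/2}=e^{\mu_j/2r}$. It is the ADO invariant \cite{ADO,GPT}, divided by the
same modified dimension and by a factor that only depends on the colors and the
linking matrix. This is what we call the ADO polynomial. An invariant series in
the $p_i$ alone is constant, so $Z_\zeta=A_\zeta$ on the semi-cyclic colorings.

\section{Traces over Verma modules}\label{S:traces}

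\subsection{Formal Gaussian integrals}\label{SS:Gauss}
Let $z=(z_2,\dots,z_n)$ and $w=(w_2,\dots,w_n)$, with torus weights $1$ and $-1$.
Let $\Phi=-z\cdot Mw+\Phi_+$, where $M$ is an invertible matrix over $\K$ and
$\Phi_+$ is an invariant series of order at least $4$. For an invariant
$g\in\K[[z,w,h]]$, the formal integral of $ge^{\Phi/h}$ is
\begin{equation}\label{E:Gauss}
I(g)=\frac1{\det M}\Bigl[\exp\bigl(h\,\partial_w\cdot M^{-1}\partial_z\bigr)
\bigl(g\,e^{\Phi_+/h}\bigr)\Bigr]_{z=w=0}\in\K[[h]].
\end{equation}
More generally, the stationary phase formula defines the formal integral of
$ge^{(\Phi-\Phi(\chi))/h}$ against a volume form at any non-degenerate critical
point $\chi$. Its constant term is $g(\chi)$ divided by a square root of the
Hessian determinant. These integrals obey the change of variables formula and
can be differentiated with respect to parameters under the integral sign. They
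vanish on $g=h\operatorname{div}\vartheta+\vartheta\Phi$ for every vector field
$\vartheta$. Each of these properties is, order by order, a universal algebraic
identity between Taylor coefficients, and so it follows from the case of
convergent integrals \cite{AGV}.

\subsection{The generating function}
In the next lemma $z$ and $w$ have all $n$ components.

\begin{lem}\label{L:kernel}
We have $\beta'(e^{z\cdot w/h})=\alpha\,e^{S/h}$, where $S\in R[[z,w]]$ and
$\alpha\in R[[z,w,h]]$ are invariant, $S(0)=0$ and $\alpha$ is a unit. The braid
sends the coloring $(\partial_wS,w)$ to $(z,\partial_zS)$, and this parametrizes
the graph of its action on colorings.
\end{lem}

\begin{proof}
Let $\Psi=\beta'(e^{z\cdot w/h})$ and $B_i=\beta'z_i(\beta')^{-1}\in\W$. Then
$h\partial_{w_i}\Psi=B_i\Psi$. Write $\Psi=\beta'(1)\,e^{\mathbf S/h}$, where
$\mathbf S=\sum_{j\ge1}\mathbf S_j$ and $\mathbf S_j$ has degree $j$ in $z$ and in
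$w$. Then $j\mathbf S_j$ is the part of bidegree $(j,j)$ of
$$\sum_iw_i\,B_i(z,h\partial_z+\partial_z\mathbf S)\cdot1 .$$
This part only involves $\mathbf S_1,\dots,\mathbf S_{j-1}$, so by induction
$\mathbf S$ has coefficients in $R[[h]]$. We take $S=\mathbf S|_{h=0}$. For every
$B\in\W$ we now have
\begin{equation}\label{E:WKB}
B\Psi=\bigl((\smb B)(z,\partial_zS)+O(h)\bigr)\Psi .
\end{equation}
Apply this to $B_i$ and to $\beta'p_i(\beta')^{-1}$, which multiplies $\Psi$ by
$w_i$. By Theorem~\ref{T:fact}(1), $\beta^{-1}$ sends $(z,\partial_zS)$ to
$(\partial_wS,w)$. The quadratic part of $S$ is given by the action of $\beta'$ on
linear forms at $h=0$, which is invertible. So $(z,w)$ are coordinates on the
graph.
\end{proof}

This action on linear forms is the colored Burau representation: a crossing
acts by $z_1\mapsto(1-\kappa_x^{-2})z_1+\kappa_y^{-1}z_2$ and
$z_2\mapsto\kappa_x^{-1}z_1$. From now on we put $z_1=w_1=0$, and we write the
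quadratic part of $S$ as $z\cdot\bar Lw$. We set
$$\Phi=S-z\cdot w,\qquad M=1-\bar L,\qquad \mathsf D(s)=\det(1-s\bar L).$$
The coefficients of $\mathsf D(s)$ lie in $\Z[\kappa_j^{\pm1}]$. Classically,
$\det M$ is $\Delta_L(\kappa^2)$ up to a unit and, if $d>1$, the factor
$\kappa_1^2-1$. In particular $\det M\neq0$.

\begin{prop}\label{P:crit}
The scheme $\Fix$ is the critical scheme of $\Phi$ in the variables $z,w$. The
matrix $M(\mu^0)$ has corank $\dim H$. On $\Fix$ we have
$\partial\Phi/\partial\mu_j=-2\log\ell_j$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:kernel}, the critical equations say that the colors
$y_2,\dots,y_n$ are the same at the top and at the bottom of $\beta$. The braid
preserves the products $(y_1)_\pm\cdots(y_n)_\pm$, so $y_1$ is the same too. As
$z_1=0$ at the top and $p_1=0$ at the bottom, $y_1=0$. This proves the first
statement. For $z=0$ and $\mu=\mu^0$ the equations reduce to $Mw=0$. Their
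solutions are the upper triangular representations that are diagonal on the
first meridian. These are the cocycles vanishing on this meridian, and they
form a space isomorphic to $H$.

For the last statement we compute the symbol of $(c')^{-1}h\partial_\mu c'$ at a
positive crossing. The factor $D'$ contributes $-\eta_{y'}$ for $\mu=\mu_x$ and
$-\eta_{x'}$ for $\mu=\mu_y$. Next, $\Theta'=\Gamma_1^{-1}\Theta_0\Gamma_1$, where
$\Theta_0$ is independent of $\mu$ and
$$\Gamma z^m=\prod_{i=1}^m\bigl(a'-(a')^{-1}(q')^{1-i}\bigr)z^m .$$
By the formula for sums of powers, $h\partial_\mu\log\Gamma$ is a series in $hN$
and $h$. Its symbol is
$$\gamma=\int_0^\eta\frac{\kappa k+1}{\kappa k-1}\,d\eta
=2\log\frac{\kappa k-1}{\kappa^2-1}-\eta .$$
So $\Theta'$ contributes $\gamma(x)-\gamma(x')$ for $\mu=\mu_x$. Since
$\eta_x+\eta_y=\eta_{x'}+\eta_{y'}$, the total contributions are
$$-2\log(\lambda/\kappa_y)+\eta_y\ \text{ for }\mu_x,\qquad
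-\eta_{x'}\ \text{ for }\mu_y .$$
The signs are reversed at a negative crossing. By \eqref{E:WKB},
$\partial S/\partial\mu_j$ is the sum of the contributions of the strands of
$L_j$. Now follow a strand, and consider the sum of the $\eta$ of the strands to
its right. It changes by $-\eta_y$ when the strand is $x$, by $\eta_{x'}$ when it
is $y$, and not at all at the other crossings. On $\Fix$ these changes add up to
zero around $L_j$. We conclude by Lemma~\ref{L:long}.
\end{proof}

\subsection{The regularized trace}
Consider the series
$$T(s)=\sum_{l_2,\dots,l_n\ge0}s^{l_2+\dots+l_n}
\langle0,l_2,\dots,l_n|\,K_2\cdots K_n\,\beta\,|0,l_2,\dots,l_n\rangle
\in\Z[a_j^{\pm1/2},q^{\pm1}][[s]].$$

\begin{prop}\label{P:trace}
In the expansion of $T(s)$ in powers of $h$, every coefficient belongs to
$R[s,\mathsf D(s^r)^{-1}]$. Hence $F_\zeta=T(1)\in\K[[h]]$ is defined. There are
invariant series $g_\zeta\in R[[z,w,h]]$ such that $g_1$ is a unit,
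$$F_\zeta=I(g_\zeta),\qquad\text{and}\qquad
g_\zeta|_{h=0}=Z_\zeta\cdot g_1|_{h=0}\ \text{ in }\OO .$$
\end{prop}

\begin{proof}
By Theorem~\ref{T:fact}, $K_2\cdots K_n\beta=B\beta'$ with
$B=K_2\cdots K_n\beta'C_\beta(\beta')^{-1}\in\A$. For $i=(0,i_2,\dots,i_n)$, let
$B_{ii}\in\W$ be the corresponding diagonal entry, and put
$|i|=i_2+\dots+i_n$. Then
$T(s)=\sum_is^{|i|}\operatorname{Tr}_{s^r}(B_{ii}\beta')$, where for an operator
$J$ preserving degrees
$$\operatorname{Tr}_s(J)=\sum_{m:\,m_1=0}s^{|m|}\langle m|J|m\rangle
=\Bigl[\exp(sh\,\partial_z\cdot\partial_w)\,J(e^{z\cdot w/h})\Bigr]_{z=w=0}.$$
By Lemma~\ref{L:kernel} and \eqref{E:WKB},
$B_{ii}\beta'(e^{z\cdot w/h})=g_{(i)}e^{S/h}$ with $g_{(i)}\in R[[z,w,h]]$ invariant. We
now use the Gaussian identity
$$\Bigl[e^{sh\,\partial_z\cdot\partial_w}\bigl(fe^{z\cdot\bar Lw/h}\bigr)\Bigr]_0
=\frac1{\mathsf D(s)}\Bigl[e^{sh\,\partial_w\cdot(1-s\bar L)^{-1}\partial_z}f\Bigr]_0,$$
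which it suffices to check when $f$ is the exponential of a linear form. We take
$f=g_{(i)}e^{\Phi_+/h}$. A monomial of bidegree $(j,j)$ in $f$ produces a factor
$h^j$, and $\Phi_+$ only contains monomials with $j\geq2$. So each power of $h$
receives finitely many terms, all in $R[s,\mathsf D(s)^{-1}]$. At $s=1$ we obtain
\eqref{E:Gauss} with $g_\zeta=\sum_ig_{(i)}$.

On $\Fix$ the top and bottom colorings agree, so \eqref{E:WKB} gives, modulo $h$,
$$g_\zeta=\alpha\,\langle e_0|\tr_{2,\dots,n}(K_2\cdots K_nC_\beta(y))|e_0\rangle,
\qquad g_1=\alpha\,k_2\cdots k_n .$$
Since $K^r=k$ on $A_y$, the ratio is $Z_\zeta$.
\end{proof}

The value of $g_1$ at $z=w=h=0$ is a monomial in the $\kappa_j^{1/2}$. We define
$\nabla$ to be $\det M$ divided by this monomial. Then
$f_{\zeta,0}=A_\zeta/\nabla$, as announced.

\subsection{Proof of Proposition \ref{P:ADO}}\label{SS:ADO}
Regard the $a_j$ as independent variables and write
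$T(s)=\sum_j(q-\zeta)^jT_j(s,a)$. This expansion and the expansion in $h$ are
related by a triangular system of differential operators in $\mu$. By
Proposition~\ref{P:trace}, each $T_j$ is a polynomial in $s$ divided by a power of
$\mathsf D(s^r)$, taken at $\kappa=a^r$. The numerator has coefficients in
$\Z[\zeta][a^{\pm1/2}]$, because $T_j$ and $\mathsf D$ do. Moreover
$F_\zeta=\sum_j(q-\zeta)^jT_j(1,a)$.

Let $p$ be a prime not dividing $r$, let $\omega$ have order $p$, and put
$\pi=\zeta\omega-\zeta$. Choose a valuation of $\Q(\zeta,\omega)$ above $p$, and
extend it to rational functions of the $a_j^{1/2}$ by Gauss's rule. For each $m$
we have, coefficientwise in $s$,
$$T(s)|_{q=\zeta\omega}\equiv\sum_{j<m}\pi^jT_j(s,a)\pmod{\pi^m}.$$
The left side is the term $T_0$ for the root of unity $\zeta\omega$. So we can
multiply by powers of the two denominators to get a congruence between
polynomials in $s$, and then put $s=1$. For almost all $p$ the denominators
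become units, and therefore
\begin{equation}\label{E:cong}
\frac{A_{\zeta\omega}(a)}{\nabla(a^{rp})}\equiv\sum_{j<m}\pi^jT_j(1,a)\pmod{\pi^m}.
\end{equation}

Suppose that a second closed braid, with non-zero Alexander polynomial, has the
same ADO polynomials. We mark its data with a tilde. For $\zeta=1$ and $m=1$,
\eqref{E:cong} reads $A_\omega\equiv\nabla^{p-1}$. So $\nabla/\tilde\nabla$ is
constant modulo almost every prime, and hence is a constant $\gamma\in\Q^*$. For
general $\zeta$, \eqref{E:cong} now gives
$\sum_{j<m}\pi^j(\tilde T_j-\gamma T_j)(1,a)\equiv0\pmod{\pi^m}$. If some
difference were non-zero, the first one would be a unit for almost all $p$. This
contradicts the congruence for $m$ large. Hence $\tilde F_\zeta=\gamma F_\zeta$.
\qed

\section{Proofs of the theorems}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:one}}\label{SS:one}
By Proposition~\ref{P:crit}, $M(\mu^0)$ has corank one. After linear changes of $z$
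and of $w$ over $R$, and a renumbering, the quadratic part of $\Phi$ is
$-\delta z_0w_0-\sum_{i\ge1}z_iw_i$ with $\delta\ne0$. A higher term of the form
$z_if$ with $i\ge1$ is removed by the substitution $w_i\mapsto w_i+f$, at the cost
of terms of still higher degree. Terms containing $w_i$ are removed in the same
way. In the limit we get equivariant coordinates over $R$ in which
$$\Phi=-W_0(x)-\sum_{i\ge1}z_iw_i,\qquad x=z_0w_0,\qquad
W_0=\delta x+\dots\in R[[x]].$$
Writing $\dot W_0=dW_0/dx$, we obtain $\OO=R[[x]]/(x\dot W_0)$.

In these coordinates the amplitude $g_\zeta$ is multiplied by the Jacobian, which
is a unit. We integrate over $z_i,w_i$ for $i\geq1$. This replaces $(z_iw_i)^j$ by
$j!\,h^j$ and deletes the monomials in which $z_i$ and $w_i$ have different
exponents. So $F_\zeta$ is the formal integral over $z_0,w_0$ of
$\tilde g_\zeta e^{-W_0/h}$, for some
$$\tilde g_\zeta=\sum_j\tilde g_{\zeta,j}(x)h^j\in R[[x,h]].$$
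By Proposition~\ref{P:trace}, $\tilde g_{1,0}$ is a unit and
$\tilde g_{\zeta,0}=Z_\zeta\,\tilde g_{1,0}$ in $\OO$.

Over $\K$ we make the further substitution $z_0\mapsto z_0W_0(x)/x$. Its Jacobian
is $\dot W_0$, and it turns $W_0$ into the product $t$ of the two variables. The
formal integral of $t^je^{-t/h}$ is $j!\,h^j$. It follows that if
$\sum f_jh^j$ is the integral of $g(x)e^{-W_0/h}$, and
$U(t)=\sum f_jt^{j+1}/(j+1)!$, then $U(W_0(x))=\int_0^xg\,dx$. Multiplying the
series by $h$ replaces $U$ by $\int_0^tU\,dt$. So it acts on $G=U\circ W_0$ by
$$\Pi(G)=\int_0^xG\,\dot W_0\,dx .$$
Therefore
$$G_\zeta:=U_\zeta\circ W_0=\sum_{j\ge0}\Pi^j\Bigl(\int_0^x\tilde g_{\zeta,j}\,dx\Bigr).$$
The operator $\Pi$ preserves $xR[[x]]$ and raises the order in $x$. Hence the sum
converges in $xR[[x]]$, and
$\dot G_\zeta\equiv\tilde g_{\zeta,0}\pmod{x\dot W_0}$.

In particular $\dot G_1$ is a unit, and $u=G_1(x)$ is a coordinate over $R$. By
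their definitions, $W=W_0\circ G_1^{-1}$ and $Y_\zeta=G_\zeta\circ G_1^{-1}$. So
these series lie in $R[[u]]$, and $\OO=R[[u]]/(u\,\partial_uW)$. In this ring
$$\partial_uY_\zeta=\dot G_\zeta/\dot G_1=\tilde g_{\zeta,0}/\tilde g_{1,0}=Z_\zeta .$$
The changes of coordinates depend on $\mu$, but they are equivariant, so they only
change $\partial\Phi/\partial\mu_j$ by an element of the ideal of $\Fix$.
Proposition~\ref{P:crit} then gives $\partial W/\partial\mu_j=2\log\ell_j$. Finally
$W=\nabla u+O(u^2)$ and
$Y_\zeta-A_\zeta u=(f_{\zeta,1}-A_\zeta f_{1,1})W^2/2+O(u^3)$, which gives the
expansion in \eqref{E:main}. \qed

\subsection{A duality lemma}
For the rest of this section $\X$ is separated by the boundary. Let $\chi_0$ be the
abelian sheet. The quotient of the $(z,w)$-space by the torus is the variety $\mathsf Y$ of
matrices $\mathbf a=(z_iw_j)$ of size $\nu=n-1$ and rank at most one. It is smooth
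outside the origin, where $dz\,dw$ induces a volume form $\Omega$. Each sheet
$\chi\neq\chi_0$ is a non-degenerate critical point of $\Phi$ on $\mathsf Y\setminus0$.
Let $H_\chi$ be its Hessian determinant with respect to $\Omega$, and put
$H_{\chi_0}=(\det M)^2$.

For a set $V$ of sheets, let $\OO_V$ be the image of $\OO$ in the functions on $V$.
We equip these functions with the form
$$\langle f,g\rangle=\sum_{\chi\in V}f(\chi)g(\chi)/H_\chi .$$
Let $\OO'=\OO_V$ for the set $V$ of all non-abelian sheets. Choose
$\hat\Phi\in R[[\mathbf a]]$ which restricts to $\Phi$ on $\mathsf Y$, and let
$\mathbf S$ be the matrix of its partial derivatives. The critical equations are
$\mathbf Sw=0$ and $z\mathbf S=0$. Hence
\begin{equation}\label{E:det}
\det\mathbf S(\chi_0)=\pm\det M,\qquad\det\mathbf S(\chi)=0\ \text{ for }\chi\ne\chi_0 .
\end{equation}

\begin{lem}\label{L:dual}
The $R$-module $\OO'$ is free and is equal to its dual for $\langle\ ,\ \rangle$.
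\end{lem}

\begin{proof}
Let $\Lambda$ be the closure of the conormal bundle of $\mathsf Y\setminus0$ in the space of
pairs of matrices $(\mathbf a,\mathbf s)$. It has dimension $\nu^2$. The canonical
bundle of the conormal bundle is the pullback of the square of that of
$\mathsf Y\setminus0$, so it is trivialized by $\Omega^2$. We claim that $\Lambda$ is
Cohen--Macaulay and that $\Omega^2$ generates its dualizing sheaf.

For $\nu=1$, $\Lambda$ is the line $\mathbf s=0$ and the claim is clear. For
$\nu\geq2$, $\Lambda$ is the birational image of the total space of
$$\OO_{\mathbb P\times\mathbb P}(-1,-1)\oplus(\mathcal Q^*\boxtimes\mathcal Q^*)
\quad\text{over}\quad\mathbb P^{\nu-1}\times\mathbb P^{\nu-1},$$
where $\mathcal Q$ is the universal quotient bundle. We use Kempf's theorem
\cite{Ke}: the image of a completely reducible homogeneous subbundle of a trivial
bundle over a flag variety is normal and Cohen--Macaulay, and it has rational
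singularities if the map is birational. Our bundle has determinant of bidegree
$(-\nu,-\nu)$, so its total space has trivial canonical bundle. Hence the dualizing
sheaf of $\Lambda$ is trivial. The units on the conormal bundle of $\mathsf Y\setminus0$
are constant, so $\Omega^2$ is a generator. This proves the claim.

Complete $\Lambda\times\operatorname{Spec}R$ at $(0,-M(\mu^0),\mu^0)$, and impose the
$\nu^2$ equations $\mathbf s=\mathbf S$. The resulting ring $\OO''$ is a quotient of
$\OO$, so it is finite over $R$. The equations therefore form a regular sequence,
and $\OO''$ is Cohen--Macaulay of dimension $d$, hence free over $R$. Its sheets are
the non-abelian ones, since $\det\mathbf s=0$ on $\Lambda$. So $\OO''=\OO'$. By
adjunction and duality for finite morphisms \cite{Har}, the $\OO'$-module
$\operatorname{Hom}_R(\OO',R)$ is freely generated by the residue of $\Omega^2$ along
these equations. In local coordinates adapted to $\mathsf Y$, the residue of
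$f\Omega^2$ at a sheet $\chi$ is $f(\chi)/H_\chi$, up to a sign independent of
$\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{T:any}}
Let $\M$ be the quotient of the module of invariant series in $R[[z,w,h]]$ by the
elements $h\operatorname{div}\vartheta+\vartheta\Phi$, where $\vartheta$ is an
invariant vector field in $z,w$. Then $\M/h\M=\OO$. Lifts of generators of $\OO$
generate $\M$ over $R[[h]]$, by $h$-adic approximation. The ring $\mathcal D$ acts on
$\M$, with $h\partial_{\mu_j}$ acting as
$$\partial_j=h\partial_{\mu_j}+\partial\Phi/\partial\mu_j .$$
By Section~\ref{SS:Gauss}, $I$ induces a $\mathcal D$-linear map $\M\to\K[[h]]$.
Modulo $h$, the operator $\partial_j$ is multiplication by $v_j=-2\log\ell_j$. Let
$\mathcal S$ be the localization of $R[[h]]$ at the prime $(h)$, and let
$\M_{\mathcal S}=\M\otimes\mathcal S$.

\begin{prop}\label{P:inj}
The map $I$ is injective on $\M_{\mathcal S}$.
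\end{prop}

\begin{proof}
Let $\K'$ be a finite extension of $\K$ containing the values of all the sheets and
the square roots of the $H_\chi$. Put $I_{\chi_0}=I$. For $\chi\neq\chi_0$, let
$I_\chi:\M\to\K'[[h]]$ be the formal integral at $\chi$ on $\mathsf Y$. Taylor expansion
at $\chi$ is legitimate: since $\OO$ is finite over $R$, Weierstrass division shows
that every series in $\mathbf a$ agrees with a polynomial to any given order at
$\chi$. For every sheet,
\begin{equation}\label{E:Ichi}
I_\chi(g)\equiv H_\chi^{-1/2}g(\chi)\pmod h,\qquad
I_\chi(\partial_jg)=\bigl(h\partial_{\mu_j}+v_j(\chi)\bigr)I_\chi(g).
\end{equation}
By Nakayama's lemma, $\M_{\mathcal S}$ is generated by as many elements as there are
sheets. The map $(I_\chi):\M_{\mathcal S}\otimes\K'[[h]]\to\bigoplus_\chi\K'[[h]]$ is
surjective modulo $h$. So it is an isomorphism, and $\M_{\mathcal S}$ is free.

The kernel of $I$ in $\M_{\mathcal S}$ spans a subspace of $\bigoplus_\chi\K'((h))$ which
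is stable under the $\partial_j$. Any such subspace is a sum of coordinate lines.
Indeed, take a vector $(f_\chi)$ in it with minimal support, normalized so that
$f_{\chi_1}=1$. Minimality gives
$(h\partial_{\mu_j}+v_j(\chi)-v_j(\chi_1))f_\chi=0$ for all $j$ and $\chi$. As the
$v(\chi)$ are distinct, the leading term in $h$ shows that $f_\chi=0$ for
$\chi\ne\chi_1$.

Let $V$ be the set of sheets whose lines do not occur. It contains $\chi_0$. The
module $\NN=I(\M)$ is torsion free of rank $|V|$, and $I_\chi$ factors through $\NN$
for $\chi\in V$. We must show that $V$ contains all the sheets.

Let $\pp$ be a prime of height one in $R$. The localization of $R[[h]]$ at $(\pp,h)$ is
regular of dimension two, so the reflexive hull of $\NN$ over it is free. The hull is
the intersection of the localizations at the primes of height one, so it is stable
under the $\partial_j$. Let $(b_i)$ be a basis, and let
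$$\mathsf w=\det\bigl(I_\chi(b_i)\bigr)_{\chi\in V,\,i}=\mathsf w_0+h\mathsf w_1+\cdots,
\qquad \mathsf w_0\ne0 .$$
By \eqref{E:Ichi},
$(h\partial_{\mu_j}+\sum_{\chi\in V}v_j(\chi))\mathsf w=t_j\mathsf w$, where
$t_j\in R_\pp[[h]]$ is the trace of the matrix of $\partial_j$. The terms of order $0$
and $1$ in $h$ give $\partial_{\mu_j}\mathsf w_0/\mathsf w_0\in R_\pp$ for all $j$. Hence
$\mathsf w_0^2\in\K$ has neither a zero nor a pole along $\pp$. By \eqref{E:Ichi} again,
$\mathsf w_0^2$ is the Gram determinant of the reduction of the hull modulo $h$, which is
a lattice containing $(\OO_V)_\pp$. Therefore
\begin{equation}\label{E:gram}
\ord_\pp\Gram(\OO_V)\ge0\quad\text{for every }\pp .
\end{equation}

Let $V'=V\setminus\{\chi_0\}$. If $V'$ were empty, then $\OO_V=R$ would have Gram
determinant $(\det M)^{-2}$. This contradicts \eqref{E:gram}, because $\det M$ vanishes
at $\mu^0$. So $V'$ is not empty. By \eqref{E:det}, the kernel of $\OO_V\to\OO_{V'}$
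contains a vector of square $1$. So its Gram determinant has order at most $0$, and
\eqref{E:gram} gives $\ord_\pp\Gram(\OO_{V'})\geq0$.

By Lemma~\ref{L:dual}, the dual of $(\OO_{V'})_\pp$ consists of the elements of $\OO'_\pp$
supported on $V'$. In particular it is contained in $(\OO_{V'})_\pp$, and the last
inequality forces equality. So the characteristic function of $V'$ lies in $\OO'_\pp$
for every $\pp$. Since $\OO'$ is free, this idempotent lies in $\OO'$. But $\OO'$ is a
local ring, so $V'$ contains every non-abelian sheet.
\end{proof}

We can now finish the proof of Theorem~\ref{T:any}. The functions $v_j$ generate the
algebra $\OO\otimes\K$, and $g_1$ is a unit. By Nakayama's lemma the class $[g_1]$
generates $\M_{\mathcal S}$ over $\mathcal S$ and $\mathcal D$. So
$\delta[g_\zeta]=P[g_1]$ for some $P\in\mathcal D$ and some $\delta$ with
$\bar\delta\neq0$. Applying $I$ gives $\delta F_\zeta=PF_1$.

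Conversely, by Proposition~\ref{P:inj}, any relation $\delta F_\zeta=PF_1$ implies
$\delta[g_\zeta]=P[g_1]$ in $\M_{\mathcal S}$. Reducing modulo $h$ and using
Proposition~\ref{P:trace}, we get $\bar\delta Z_\zeta=\bar P(v)$ on every sheet. This
proves (2). The case $\delta=0$ shows that $\bar P$ vanishes on the sheets when
$PF_1=0$. Finally, if $\bar P$ vanishes on the sheets then
$P[g_1]\in h\M_{\mathcal S}$. So $(\delta P-hP_1)F_1=0$ for some $P_1\in\mathcal D$ and
some $\delta$ with $\bar\delta\ne0$, and this operator has symbol $\bar\delta\bar P$.
This proves (1). \qed

\section{Example: the trefoil at a fourth root of unity}\label{S:example}

Let $\beta=\sigma_1^3$. Only one intermediate state contributes to each diagonal
entry, and
$$T(s)=a^{-2}\sum_{l\ge0}(sqa^{-2})^l\prod_{i=0}^{l-1}(1-a^{-2}q^{-i}).$$
We take $\xi=\sqrt{-1}$, so that $\zeta=-1$, and we put $\theta=\kappa+\kappa^{-1}$.
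Expanding in $h$, separating $l$ modulo $r$ and summing the geometric series, we find
$\nabla=\theta^2-3$, $A_{-1}=\theta-1$ and
$$F_1=\frac1\nabla+\frac{1-\nabla^2}{\nabla^3}\,h+O(h^2),\qquad
F_{-1}=A_{-1}F_1+\frac{3\theta^3-3\theta^2-10\theta+8}{4\nabla^2}\,h+O(h^2).$$
Hence
$$W=\nabla u-\frac{1-\nabla^2}2\,u^2+O(u^3),\qquad
Z_{-1}=\theta-1+\frac{3\theta^3-3\theta^2-10\theta+8}4\,u+O(u^2).$$

At $\theta=\sqrt3$ there is a non-abelian reducible representation. The irreducible
characters near it are given by $u=\nabla+O(\nabla^2)$. On this curve
Theorem~\ref{T:one} gives $\log\ell=-6(\mu-\mu^0)$ to first order, in agreement with the
longitude eigenvalue $-\kappa^{-6}$ of the trefoil. It also gives
$$Z_{-1}=\sqrt3-1-\frac{1+\sqrt3}2\,(\theta-\sqrt3)+O\bigl((\theta-\sqrt3)^2\bigr).$$
The constant term is the semi-cyclic invariant. The slope differs from that of
$A_{-1}=\theta-1$, so on the irreducible characters the holonomy invariant is not the ADO
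polynomial of the same order, although it is computed from the ADO polynomials of all
orders.

We leave open whether the ADO polynomials determine the holonomy invariant on components
that contain no reducible character, for instance for knots with trivial Alexander
polynomial.

\end{document}
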